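\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\bf Rigorous Spin Gap of the Frustrated Antiferromagnet
on the CaV$_4$O$_9$ Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove explicit, size-independent lower bounds on the spin gap of the
frustrated spin-1/2 Heisenberg model on the CaV$_4$O$_9$ lattice.
Every state of total spin $S$ lies at least $S\Delta_0$ above the ground
state, with $\Delta_0$ given in closed form.
Let the interplaquette bonds of the Sano--Takano model be multiplied by
$\lambda$.
Then $\Delta_0>0$ for $\lambda\le 1/5$ at their ratio $J_c/J_e=1/4$, and for
$\lambda\le 0.096$ at every ratio.
This includes $J_c=J_e$, where the decoupled plaquettes are macroscopically
degenerate.
A similar bound holds in the meta-plaquette regime with all edge-sharing
bonds equal.
The couplings fitted to the material lie outside the proved ranges.

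\newpage

A spin gap is usually established by extrapolation from finite systems, and
proofs for Heisenberg antiferromagnets without an exactly known ground state
are rare.
In one dimension, the Haldane gap has recently been proved~\cite{OpenAI},
and the method has been carried over to other chains and to
ladders~\cite{Lu}.
Its two-dimensional version, which uses Hermitian spatial transfer matrices
and a finite-size calculation, gives a gap for the unfrustrated bilayer up to
$J/J_\perp=1/10$~\cite{Grover1}.

A standard frustrated example in two dimensions is
CaV$_4$O$_9$~\cite{Taniguchi}.
Sano and Takano~\cite{Sano} described it by an edge-sharing exchange $J_e$ and
a corner-sharing exchange $J_c$.
For $\gamma=J_c/J_e=1/4$ they extrapolated a gap of about $0.2J_e$ from
clusters of 16 and 24 spins.
Such an extrapolation is not controlled.
It also gives a gap at $\gamma=0$, where quantum Monte Carlo simulations later
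found N\'eel order~\cite{Troyer}.
Series expansions and the density matrix renormalization group do support a
gapped plaquette phase at finite $\gamma$~\cite{Ueda,Gelfand,White}.
Neutron scattering and electronic structure studies indicate that the
strongest bonds of the material form larger squares, called
meta-plaquettes~\cite{Kodama,Pickett}.

The rigorous results applicable to this frustrated model are the general
stability theorems for product states~\cite{KT,Yarotsky}.
They give a gap at sufficiently weak coupling between plaquettes; the explicit
threshold of ref.~\cite{BDL}, stated for qubits, is below $10^{-5}$.
They also need a gap to singlet excitations, so their range shrinks to zero as
$\gamma\to1$.

In this letter, we bound the spin gap from below for all system sizes and
with no assumption on the singlet spectrum.
We follow the world lines of $S^z$ in imaginary time and estimate the rest of
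the system, which has a sign problem, by operator norms.
World-line proofs of a charge gap go back to Aizenman {\it et al.}~\cite{ALSSY}
for hard-core bosons.
The closest work is Grover's bound on the Mott gap of the Hubbard
model~\cite{Grover2}, where the neutral sector may also be gapless.
We use the strategy of these papers.
Two features of coupled plaquettes need additional arguments.
A plaquette can carry two world lines at once, and a plaquette carrying a line
still interacts with its neighbors through both longitudinal and transverse
exchange.

To define the model, we remove from ${\mathbb Z}^2$ the sublattice generated
by $(2,1)$ and $(-1,2)$, and put a spin 1/2 on each remaining site.
We take $L\times L$ unit cells with periodic boundaries, $L\ge3$, so that there
are $N=4L^2$ spins.
A plaquette is a translate of $\{(1,0),(2,0),(2,-1),(1,-1)\}$.
A meta-plaquette consists of the four neighbors of a vacancy.
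The Hamiltonian is
\begin{equation}
 H=\sum_{\langle i,j\rangle}J_{ij}\,{\bf S}_i\cdot{\bf S}_j ,
 \label{H}
\end{equation}
with four nonnegative exchange energies.
A bond of length 1 has $J_p$ inside a plaquette and $J_d$ between plaquettes.
A bond of length $\sqrt2$ has $J_x$ if it is a diagonal of a plaquette and
$J_m$ if it is a side of a meta-plaquette.
The model of ref.~\cite{Sano} is the point $\lambda=1$ of the family
\begin{equation}
 J_p=J_e,\quad J_x=J_c,\quad J_d=\lambda J_e,\quad J_m=\lambda J_c .
 \label{family}
\end{equation}

Let $E_0$ be the ground state energy and $E(S)$ the lowest energy with total
spin $S$.
Our result is that, for all $L$ and $S$,
\begin{equation}
 E(S)-E_0\ \ge\ S\Delta_0,\qquad
 \Delta_0=\sqrt{\epsilon(\epsilon-2v)},\qquad
 \mbox{provided that }\epsilon>2v .
 \label{main}
\end{equation}
Here $(\epsilon,v)$ is any one of the following three pairs.
The first is for plaquettes and requires $J_x\le J_p/4$:
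\begin{equation}
 \epsilon=J_p-\tfrac12J_d-J_m,\qquad v=2\sqrt{J_d^2+2J_m^2} .
 \label{A}
\end{equation}
The second is for plaquettes with arbitrary $J_x$.
With $J_*=\max(J_p,J_x)$ it reads
\begin{equation}
 \epsilon=J_*-(J_d+2J_m)-\frac{(J_d+2J_m)^2}{J_p+J_*},\qquad
 v=2\sqrt{J_d^2+2J_m^2} .
 \label{B}
\end{equation}
The third is for meta-plaquettes:
\begin{equation}
 \epsilon=J_m-J_p-\tfrac12(J_d+J_x),\qquad
 v=2\sqrt{J_d^2+2J_p^2}+2J_x .
 \label{C}
\end{equation}

To prove (\ref{main}), we first define $\epsilon$ and $v$ for a general
Heisenberg model whose spins are divided into disjoint cells $p$.
Up to a constant,
\[
 H=\sum_p h_p+\sum_{\{p,q\}}V_{pq},
\]
where $h_p$ contains the bonds inside $p$ and $V_{pq}$ those between $p$ and
$q$.
We assume that $h_p\ge0$ and that $h_p\Omega_p=0$ for some singlet $\Omega_p$,
which need not be unique.
We call the integer $m_p=\sum_{i\in p}S_i^z$ the charge of $p$.
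One unit of charge is transferred from $p$ to $q$ by the operator $C_{pq}$, and
$v$ bounds the total strength of the transfers from a cell:
\begin{equation}
 C_{pq}=\tfrac12\sum_{i\in p,\,j\in q}J_{ij}S_i^-S_j^+ ,\qquad
 \sum_{q\ne p}\|C_{pq}\|\le v .
 \label{v}
\end{equation}
For $k\ge1$, let $\Pi_p^{\pm k}$ be the projector onto $\pm m_p\ge k$.
We require of $\epsilon$ that
\begin{equation}
 \Pi_p^{k}W_p\Pi_p^{k}\ \ge\ k\epsilon\,\Pi_p^{k},\qquad
 W_p=h_p+\sum_{q\ne p}\theta_qV_{pq},
 \label{eps}
\end{equation}
for all $p$, all $k\ge1$ and all choices of $\theta_q\in\{1/2,1\}$.
Reversing all spins gives the same inequality for $\Pi_p^{-k}$.
We now show that (\ref{v}) and (\ref{eps}) imply (\ref{main}), and afterwards
verify them for the pairs (\ref{A})--(\ref{C}).

We begin with the energy cost of forcing a set $R$ of cells to be charged.
Let $H'$ be the Hamiltonian with the cells of $R$ and all their bonds deleted.
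Take the product of a ground state of $H'$ with the singlets $\Omega_p$,
$p\in R$.
Since $\langle\Omega_p|{\bf S}_i|\Omega_p\rangle=0$, the expectation of $H$ in
this state is the lowest eigenvalue of $H'$.
Therefore $H'\ge E_0$.
We also have $H=H'+\sum_{p\in R}W_p$, with $\theta_q=1/2$ for $q\in R$ and
$\theta_q=1$ otherwise.
For any nonzero integers $k_p$, eq.~(\ref{eps}) then gives
\begin{equation}
 \Pi H\Pi\ \ge\ \Bigl(E_0+\epsilon\sum_{p\in R}|k_p|\Bigr)\Pi,\qquad
 \Pi=\prod_{p\in R}\Pi_p^{k_p}.
 \label{cost}
\end{equation}
The exact energy $E_0$ appears here, with no error proportional to $N$.

Next we introduce the world lines.
We write $H=H_\parallel+\sum_{p\ne q}C_{pq}$, where $H_\parallel$ commutes with
every $m_p$, and use the Dyson series
\begin{multline}
 e^{-\beta H}=\sum_{r\ge0}(-1)^r\sum_{p_1,q_1,\dots,p_r,q_r}
 \int_{0<t_1<\dots<t_r<\beta}dt_1\cdots dt_r\\
 \times e^{-(\beta-t_r)H_\parallel}C_{p_rq_r}\cdots
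 e^{-(t_2-t_1)H_\parallel}C_{p_1q_1}e^{-t_1H_\parallel}.
 \label{Dyson}
\end{multline}
It converges absolutely in a finite system.
Let $P$ be the projector onto a fixed pattern of charges with
$\sum_pm_p=M>0$, and put $n=\sum_p|m_p|$.
Each nonzero term of $Pe^{-\beta H}P$ determines the charges $m_p(t)$ at all
times.
We call such a term a history.
In cell $p$ at time $t$ we draw $|m_p(t)|$ strands, at the levels
$1,\dots,|m_p(t)|$.
They point forward in time if $m_p(t)>0$ and backward if $m_p(t)<0$.

Consider a transfer from $p$ to $q$.
If $m_p>0$ just before it, the highest forward strand of $p$ disappears.
Otherwise a new highest backward strand appears in $p$.
In both cases exactly one strand of $p$ points into the transfer.
In the same way exactly one strand of $q$ points out of it.
We join these two strands by a jump.
The history is thereby divided uniquely into closed loops and $n$ open lines.
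The open lines start on the forward strands at $t=0$ and on the backward
strands at $t=\beta$, and we label them by their starting strands.

Let $\Gamma$ record the cells, directions and jump times of the open lines,
but not their levels.
We call the strands of $\Gamma$ marked.
Closed loops carry no net charge through a time slice.
Hence the total forward and backward lengths of $\Gamma$ satisfy
\begin{equation}
 \ell_+-\ell_-=M\beta .
 \label{net}
\end{equation}
Let $A(\Gamma)$ be the operator obtained by summing and integrating over all
histories with a given $\Gamma$.
We claim that
\begin{equation}
 \|A(\Gamma)\|\ \le\ n!\;e^{-\beta E_0-\epsilon(\ell_++\ell_-)}
 \prod_{{\rm jumps}\ p\to q\ {\rm of}\ \Gamma}\|C_{pq}\| .
 \label{weight}
\end{equation}

To show this, we sum the closed loops exactly and treat the levels as an
additional quantum number.
Between two successive jump times of $\Gamma$, the set of marked strands is
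fixed.
Let $a$ assign a level to each of them, with distinct levels inside each cell.
Let $\Pi_a$ be the projector of (\ref{cost}) in which $|k_p|$ is the highest
level assigned in $p$ and the sign of $k_p$ is the direction of the strands
there.
A transfer leaves all marked strands intact if and only if it keeps the
charges in the range of $\Pi_a$.
The sum over all such transfers during a time $t$ is the Dyson series of
$\exp(-t\Pi_aH\Pi_a)$ on this range.
We collect the assignments in the Hilbert space
$\bigoplus_a{\rm Ran}\,\Pi_a$, whose vectors we write as $(\psi_a)$.
If there are $k$ marked strands, then $\sum_p|k_p|\ge k$ for every $a$.
By (\ref{cost}), the evolution on this space has norm at most
$e^{-t(E_0+k\epsilon)}$.

At a jump of $\Gamma$ from $p$ to $q$, the operator $-C_{pq}$ acts on every
component.
In each of the two cells, one marked strand either disappears or appears as
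time increases.
A strand can disappear only if it is the highest one.
Its label is therefore removed, before $C_{pq}$ acts, by the map
\[
 (D\psi)_{a}=\sum_l Q_l\,\psi_{(a,l)} .
\]
Here $l$ is the level of this strand and $a$ gives the levels of the other
marked strands.
The projector $Q_l$ fixes the charge of the cell to be $l$ for a forward strand
and $-l$ for a backward one.
The terms of the sum are mutually orthogonal, so $\|D\|\le1$.
A strand that appears takes the new highest level.
Its label is attached, after $C_{pq}$ acts, by
$(D^\dagger\psi)_{(a,l)}=Q_l\psi_a$.
Thus the whole jump has norm at most $\|C_{pq}\|$.

At $t=0$ and $t=\beta$ all strands are marked, and at most $n!$ assignments are
allowed at each end.
Copying the initial vector into these components, and adding up the final
components, are maps of norm at most $\sqrt{n!}$ each.
Expanding the product of all the above maps reproduces every history with open
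lines $\Gamma$ exactly once.
It produces no other history, because the unmarked strands cannot reach $t=0$
or $t=\beta$ and so form closed loops.
The product is therefore $A(\Gamma)$, and multiplying the norms gives
(\ref{weight}).

It remains to sum over $\Gamma$.
For $0<\delta<\Delta_0$, eq.~(\ref{net}) gives
\[
 e^{-\epsilon(\ell_++\ell_-)}
 =e^{-\delta M\beta}\,e^{-(\epsilon-\delta)\ell_+}\,
  e^{-(\epsilon+\delta)\ell_-}.
\]
A line with $r$ jumps is specified by the directions and lengths of its first
$r$ segments, the $r$ cells to which it jumps, and the direction of its last
segment.
The last segment runs to $t=0$ or $t=\beta$, and we bound its weight by 1.
We drop all other constraints on the lines.
Each of the first $r$ segments, together with the following jump, then
contributes at most
\[
 \rho=v\Bigl(\frac1{\epsilon-\delta}+\frac1{\epsilon+\delta}\Bigr)
 =\frac{2v\epsilon}{\epsilon^2-\delta^2}<1 .
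\]
Summing over $r$ for each of the $n$ lines, we obtain
\begin{equation}
 \|Pe^{-\beta H}P\|\ \le\ n!\Bigl(\frac2{1-\rho}\Bigr)^{n}
 e^{-\beta(E_0+\delta M)} .
\end{equation}
There are finitely many patterns $P$.
Hence the trace of $e^{-\beta H}$ in the sector $S^z=M$ is at most
$e^{-\beta(E_0+\delta M)}$ times a constant independent of $\beta$.
Letting $\beta\to\infty$ and then $\delta\to\Delta_0$, we find that every
energy in this sector is at least $E_0+M\Delta_0$.
A multiplet of spin $S$ has a member with $M=S$, so (\ref{main}) follows.

We now evaluate $v$ for the CaV$_4$O$_9$ lattice.
Each plaquette is coupled to four others, in each case by a path of three
bonds $J_m,J_d,J_m$ such as $(2,0)$--$(1,1)$--$(1,0)$--$(0,1)$.
Thus $C_{pq}$ acts on two spins in each cell, with the coupling matrix
\[
 {\sf J}=\begin{pmatrix}J_d&J_m\\ J_m&0\end{pmatrix}.
\]
We classify the states by the numbers of up spins in the two pairs.
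The nonzero blocks of $2C_{pq}$ are $(1,0)\to(0,1)$, $(2,1)\to(1,2)$,
$(2,0)\to(1,1)$ and $(1,1)\to(0,2)$.
They have mutually orthogonal domains and mutually orthogonal ranges.
The first two are copies of ${\sf J}$.
The last two are a column and a row consisting of the entries of ${\sf J}$.
Since $\|{\sf J}\|$ does not exceed the length of this column,
$\|C_{pq}\|=\frac12(J_d^2+2J_m^2)^{1/2}$.
This gives $v$ in (\ref{A}) and (\ref{B}).

Each meta-plaquette is coupled to four others by paths $J_p,J_d,J_p$ such as
$(0,1)$--$(1,1)$--$(1,0)$--$(2,0)$.
It is coupled to four more by single bonds $J_x$ such as $(1,0)$--$(2,-1)$, for
which $\|C_{pq}\|=J_x/2$.
This gives $v$ in (\ref{C}).

To evaluate $\epsilon$, we write both kinds of cell as
\[
 h=J({\bf S}_1+{\bf S}_3)\cdot({\bf S}_2+{\bf S}_4)
 +J'({\bf S}_1\cdot{\bf S}_3+{\bf S}_2\cdot{\bf S}_4)+{\rm const}.
\]
Let $K$ be the sum of the couplings from one spin to other cells.
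Then
\[
 (J,J',K)=\begin{cases}
 (J_p,\ J_x,\ J_d+2J_m)&\mbox{for a plaquette},\\
 (J_m,\ 0,\ J_d+2J_p+J_x)&\mbox{for a meta-plaquette}.
 \end{cases}
\]
The total spins of the two diagonals commute with $h$.
Without the constant, the singlets have energies $-2J+J'/2$ and $-3J'/2$, the
triplets $-J+J'/2$ and $-J'/2$ (twice), and the quintet $J+J'/2$.
The lowest level is thus a singlet.
Measured from it, the lowest triplet has energy $e_1=\max(J,J')$ and the
quintet has $e_2=J+2e_1$.

The operator in (\ref{eps}) has the form
\[
 W=h+\sum_{i=1}^4{\bf S}_i\cdot{\bf F}_i,\qquad
 {\bf F}_i=\sum_jc_{ij}{\bf S}_j,\qquad c_{ij}\ge0,\quad\sum_jc_{ij}\le K,
\]
where $j$ runs over spins outside the cell.
Let $|{\Uparrow}\rangle$ be the state with four up spins, and
$|i\rangle=S_i^-|{\Uparrow}\rangle$.
A state with charge $m\ge1$ is of the form
$\sum_i|i\rangle\otimes\phi_i+|{\Uparrow}\rangle\otimes\chi$.
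In this state, the transverse part of $\sum_i{\bf S}_i\cdot{\bf F}_i$ has the
expectation
\begin{equation}
 {\rm Re}\sum_i\langle\chi|F_i^-\phi_i\rangle .
 \label{trans}
\end{equation}
Since $\|F_i^-\|\le K$, its modulus is at most
$2K\|\chi\|(\sum_i\|\phi_i\|^2)^{1/2}$.
The longitudinal part has norm at most $K$.
On $m\ge1$, the operator $W$ is therefore bounded below by the smaller
eigenvalue of
\[
 \begin{pmatrix}e_1-K&-K\\ -K&e_2-K\end{pmatrix},
\]
which is at least
\begin{equation}
 \epsilon=e_1-K-\frac{K^2}{J+e_1}.
 \label{crude}
\end{equation}
On $m=2$ we have $W\ge e_2-K\ge2\epsilon$.
Hence (\ref{eps}) holds, and (\ref{B}) is proved.

When the lowest triplet is well separated, we can do better:
\begin{equation}
 \epsilon=J-\tfrac12K\qquad
 \mbox{if }K\le\tfrac4{11}J\ \mbox{ and }\ J'\le J-2K .
 \label{sharp}
\end{equation}
This value is optimal in (\ref{eps}), since it is attained by the lowest
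triplet when all outside spins point down.
To prove it, we set $J=1$ and $B_i=F_i^z+K/2$.
The $B_i$ commute with one another and satisfy
$\sum_jc_{ij}(S_j^z+\frac12)\le B_i\le K$.
The Cauchy--Schwarz inequality then gives
\begin{equation}
 \|F_i^-\phi\|^2\le K\sum_jc_{ij}\|S_j^-\phi\|^2
 \le K\langle\phi|B_i|\phi\rangle .
 \label{F}
\end{equation}
The longitudinal part of the coupling is $-Km/2+\sum_iS_i^zB_i$.
On $m=2$ we have $W\ge3-K\ge2\epsilon$, which is (\ref{eps}) for $k=2$.

For $k=1$, the same inequality shows that $\chi$ contributes at least
$(2-K/2)\|\chi\|^2$ to the expectation of $W-\epsilon$.
We add (\ref{trans}) and minimize over $\chi$.
By (\ref{F}), the result is at least
\[
 -\frac{\|\sum_iF_i^-\phi_i\|^2}{8-2K}
 \ \ge\ -\frac{2K}{4-K}\sum_i\langle\phi_i|B_i|\phi_i\rangle
 \ \ge\ -\frac15\sum_i\langle\phi_i|B_i|\phi_i\rangle .
\]
On $m=1$ we have $S_i^z=\frac12-|i\rangle\langle i|$.
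It thus suffices to prove the $4\times4$ matrix inequality
\begin{equation}
 h-1+\sum_iB_i\Bigl(\frac12-\frac65|i\rangle\langle i|\Bigr)\ \ge\ 0
 \label{four}
\end{equation}
for all numbers $B_i\in[0,K]$.

The lowest triplet is $\tau=\frac12\sum_i(-1)^i|i\rangle$, with $h\tau=\tau$.
Write a vector as $\psi=\alpha\tau+w$ with $w\perp\tau$.
Then $\langle\psi|h-1|\psi\rangle\ge(1-J')\|w\|^2\ge2K\|w\|^2$, and
\[
 \tfrac65|\psi_i|^2\le\tfrac65\bigl(\tfrac12|\alpha|+|w_i|\bigr)^2
 \le\tfrac12|\alpha|^2+3|w_i|^2 .
\]
The sum in (\ref{four}) therefore has an expectation of at least
$\sum_iB_i(\frac12\|w\|^2-3|w_i|^2)$.
If two or more of these brackets are negative, this is at least
$K(1-3)\|w\|^2$.
If only one is negative, it is at least $-\frac74K\|w\|^2$, because
$w\perp\tau$ implies $|w_i|^2\le\frac34\|w\|^2$.
This proves (\ref{four}) and hence (\ref{sharp}).

In both (\ref{A}) and (\ref{C}) we have $\epsilon=J-K/2$ and $v\ge2K/\sqrt3$.
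The condition $\epsilon>2v$ then forces $K<0.357J<\frac4{11}J$.
Since $J'\le J/4$ in both cases, $J'\le J-2K$ holds as well.
Thus (\ref{sharp}) applies, and the proof of (\ref{main})--(\ref{C}) is
complete.

We now insert definite couplings.
Whenever $\Delta_0>0$, all ground states are singlets and the spin gap
$\Delta=\min_{S\ge1}E(S)-E_0$ is at least $\Delta_0$.
For the family (\ref{family}) at $\gamma=1/4$, eq.~(\ref{A}) gives
\begin{equation}
 \Delta\ \ge\ J_e\sqrt{\bigl(1-\tfrac34\lambda\bigr)
 \bigl(1-(\tfrac34+3\sqrt2)\lambda\bigr)}\ >\ 0
 \qquad(0\le\lambda\le\tfrac15).
\end{equation}
For example, $\Delta\ge0.68J_e$ at $\lambda=0.1$.
For arbitrary $\gamma\ge0$ we use (\ref{B}), with $J_*=\max(J_e,J_c)$.
We have $K\le3\lambda J_*$ and $v\le2\sqrt3\lambda J_*$.
We also have $K^2/(J_e+J_*)\le\frac92\lambda^2J_*$; for $\gamma\ge1$ this
follows from $(1+2\gamma)^2=4\gamma(1+\gamma)+1$.
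Hence, for every $\gamma$ and for $0\le\lambda\le0.096$,
\begin{equation}
 \Delta\ \ge\ J_*\sqrt{\bigl(1-3\lambda-\tfrac92\lambda^2\bigr)
 \bigl(1-(3+4\sqrt3)\lambda-\tfrac92\lambda^2\bigr)}\ >\ 0 .
 \label{all}
\end{equation}
If all edge-sharing bonds are equal, $J_p=J_d=J_e$, eq.~(\ref{C}) gives a spin
gap for
\begin{equation}
 J_m>\bigl(\tfrac32+4\sqrt3\bigr)J_e+\tfrac92J_x\simeq8.43J_e+4.5J_x .
 \label{meta}
\end{equation}

Because (\ref{main}) is linear in $S$, the ground state magnetization vanishes
exactly in any field whose Zeeman energy per unit $S^z$ is below $\Delta_0$.
Magnetic long-range order is also excluded, by the argument of
ref.~\cite{HL}.
Indeed, let $X=\sum_if_iS_i^z$ with real $|f_i|\le1$.
It maps any ground state to a triplet, so
$\Delta_0\langle X^2\rangle\le\frac12\langle[X,[H,X]]\rangle=O(N)$.

We close with what the proof says about the origin of the gap, and with its
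limits.
Only two quantities enter: the energy $\epsilon$ that a cell pays per unit of
$S^z$, and the rate $v$ at which it passes $S^z$ on.
It does not matter which singlet a plaquette chooses.
The two plaquette singlets cross at $\gamma=1$, where the decoupled system has
$2^{N/4}$ ground states.
By (\ref{all}), the spin gap stays open through any transition among the
singlets in this region, such as the spin-Peierls ordering discussed by
Sachdev and Read~\cite{SR}.
The derivation of (\ref{main}) and (\ref{crude}) uses no lattice symmetry, and
$v=2K$ is always admissible for these four-spin cells.
It therefore also covers random intercell bonds, and the breathing pyrochlore
lattice up to a coupling ratio of 0.065.

We have not proved the gap at the point $\lambda=1$ of ref.~\cite{Sano}.
Nor does (\ref{meta}) reach the ratio $J_m/J_e\simeq2.5$ obtained from neutron
scattering~\cite{Kodama}.
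The proved ranges fall short of these points by factors of about five and
four, respectively.
Moreover, the norm in (\ref{v}) ignores the interference that makes the
first-order triplet hopping proportional to $J_d-2J_m$~\cite{Ueda}.
Our bounds thus show that the spin gap survives frustration at any ratio
$J_c/J_e$, but they do not show that frustration increases it.

\end{document}
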